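\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bdd}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Reciprocity among the proposed Property 2R counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scharlemann determined where the proposed Property 2R counterexamples $L_n$ sit among the links that contain the square knot and surger to $\#_2(S^1\times S^2)$. These links belong to a larger family $L(p,q;c/d)$, due to Meier and Zupan, in which one component is $T_{p,q}\#\overline T_{p,q}$ and the other is specified by a slope $c/d$. We locate a three-parameter family of links in this scheme twice, once from each component: $L(2k+1,2;\frac{2m}{2mj\pm1})$ and $L(mj\pm1,m;\frac{2k}{2k+1})$ become handle-slide equivalent when one split unknot is added to each. The $L_n$ arise for $k=j=1$. The case $k=1$, $m=2,3$ is a conjecture of Diao, Pan and Yan.

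We then show that every link $L(3,2;4/d)$ can be slid to the unlink. As a family, these links were known to be trivial only after stabilization. The same result with $3$ replaced by any larger odd number would stably trivialize one of the unresolved Akbulut-Kirby presentations.
\end{abstract}

\maketitle

Call a $0$-framed link of two components in $S^3$ a \emph{2R-link} if surgery on it produces $\#_2(S^1\times S^2)$. The Property 2R Conjecture predicts that handle-slides turn every 2R-link into the unlink. Work on it starts from Gabai's solution of the one-component problem \cite{Ga} and a consequence of that solution, \cite[Proposition 3.2]{GST}:

\begin{thm}\label{thm:R}
A knot in $S^3$ with a surgery to $S^1\times S^2$ is trivial. A 2R-link with an unknotted component can be slid to the unlink.
\end{thm}

When both components are knotted the conjecture is widely doubted. Building on \cite{AK} and \cite{Go}, Gompf, Scharlemann and Thompson \cite{GST} found 2R-links $L_n$, each containing the square knot, that can be slid to the unlink only if
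\[ \langle a,b \mid aba=bab,\ a^{n+1}=b^n\rangle \]
is Andrews-Curtis trivial. For $n\ge3$ this is unknown, even stably. They also showed that a 2R-link containing the square knot is determined, up to slides, by a rational slope. Scharlemann \cite{Sch} then computed the slope of $L_n$.

Meier and Zupan \cite{MZ1} extended the construction to the generalized square knots $Q_{p,q}=T_{p,q}\#\overline T_{p,q}$. For each fraction $c/d$ with $c$ even they found a curve $V_{c/d}$ on the fiber surface of $Q_{p,q}$ such that
\[ L(p,q;c/d)=Q_{p,q}\cup V_{c/d} \]
is a 2R-link. (Some authors use this symbol for other links, which are stably equivalent to this one. Here it always means the two-component link containing $Q_{p,q}$.) Write $L\sim L'$ if the links differ by handle-slides, and call them \emph{stably equivalent} if this is so after split unlinks are added. The slope $c/d$ is twice the one used in \cite{Sch}, so Scharlemann's theorem reads
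\begin{equation}\label{eq:Sch}
L_n\sim L\big(3,2;\tfrac{2n}{2n+1}\big).
\end{equation}

The following is known about slides among these links.
\begin{itemize}
\item The links $L_0,L_1,L_2$ and $L(2k+1,2;2/d)$ can be slid to the unlink. See the accounts in \cite{MZ2} and \cite{DPY}.
\item Romary and Zupan \cite{RZ} trivialized the group presentations associated with $L(3,2;4/d)$. Diao \cite{Di} recently proved that these links are stably equivalent to the unlink.
\item Diao, Pan and Yan \cite{DPY} found by computer that $L_n$ is stably equivalent to $L(n+1,n;\frac23)$ for $2\le n\le36$. For $m=2,3$ and small $j$ they also found that $L(3,2;\frac{2m}{2mj\pm1})$ is stably equivalent to $L(mj\pm1,m;\frac23)$, and they conjectured this for all $j$ \cite[Conjecture 1.3]{DPY}. For $m=2$ the conjecture follows from the previous two items. For $m=3$ it has remained open.
\end{itemize}
\bigskip

We prove the following, where $U$ is a split $0$-framed unknot.
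\begin{itemize}
\item (Theorem \ref{thm:recip}) Let $k,j\ge1$, $m\ge 2$ and $mj\pm1\ge2$. The link $L(2k+1,2;\frac{2m}{2mj\pm1})$ can be slid so that its components are $Q_{2k+1,2}$ and $Q_{mj\pm1,m}$, and
\[ L\big(2k+1,2;\tfrac{2m}{2mj\pm1}\big)\sqcup U\ \sim\ L\big(mj\pm1,m;\tfrac{2k}{2k+1}\big)\sqcup U . \]
When $j=1$ the unknot is not needed. This proves the conjecture of \cite{DPY}.
\item (Theorem \ref{thm:four}) For every odd $d$, the link $L(3,2;4/d)$ can be slid to the unlink, with no stabilization.
\item (Corollary \ref{cor:GST}) For all $n\ge2$, besides the position \eqref{eq:Sch}, the link $L_n$ occupies the positions $L(n+1,n;\frac23)$, $L(2n+1,2;\frac45)$ and $L(2n+1,2;\frac47)$. Stably it is also $L(5,2;\frac4{4n+1})$ and $L(5,2;\frac4{4n+3})$.
\end{itemize}
We do not decide whether $L_n$ can be slid to the unlink for any $n\geq 3$.

Two ideas used here have clear precedents. That the second component of $L_n$ is $Q_{n+1,n}$ was observed in \cite{GST}, and it suggests looking at a link from both sides. Twisting along a torus in a surgered manifold is the main tool of \cite[Section 10]{GST}, \cite{Sch} and \cite{MZ1}. There a twist generally costs a canceling Hopf pair. The torus in Section \ref{sect:four} can be moved off one of the two components, so our twist costs nothing.
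\bigskip

The paper is arranged as follows. Section \ref{sect:triples} explains how to view a link in the manifold obtained by surgery on either of its components. Section \ref{sect:slope} shows how to read off the slope there. In Section \ref{sect:pants} the dual of every link $L(2k+1,2;c/d)$ is placed in the boundary of $P\times I\times I$, where $P$ is a pair of pants. Interchanging the two interval factors gives the reciprocity theorem in Section \ref{sect:recip}. Section \ref{sect:four} treats the slopes $4/d$, and Section \ref{sect:GST} returns to $L_n$.

\section{Reading a link from either component}\label{sect:triples}

Manifolds are smooth, compact and oriented, $\eta(\cdot)$ is an open regular neighborhood, and $I=[0,1]$. If $K$ is a framed knot in a closed $3$-manifold $X$, write $X_K$ for the result of surgery. The dual knot $K^*\subset X_K$ is framed so that surgery on it gives back $X$.

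A \emph{triple} $(Y;\mu,V)$ is a closed $3$-manifold with two disjoint framed knots such that $Y_\mu=S^3$. The \emph{link of the triple} is $\mu^*\cup V\subset S^3$. Passing $V$ through $\mu$ in $Y$ amounts to sliding $V$ over $\mu^*$. So up to such slides the link depends only on the framed isotopy classes of $\mu$ and $V$, taken separately. Call two triples \emph{equivalent} if some diffeomorphism matches up these classes. The diffeomorphism may reverse orientation, in which case the link is replaced by its mirror image.

If surgery on a framed link $\gamma\cup\omega\subset X$ yields $S^3$, then the two triples
\begin{equation}\label{eq:exchange}
(X_\gamma;\omega,\gamma^*)\qquad\text{and}\qquad (X_\omega;\gamma,\omega^*)
\end{equation}
have the same link $\gamma^*\cup\omega^*$. Passing from one to the other is how we change which component is being slid.

Our triples come from doubling. For a $3$-manifold $M$ with boundary put $DM=\bdd(M\times I)$. A properly embedded arc $\tau\subset M$ doubles to a knot $D\tau=\bdd(\tau\times I)$, which we frame by the double of a parallel arc. The choice of parallel arc does not matter, since a twist in it is canceled by its reflection. Suppose that $M=H\cup h$, where $h$ is a $2$-handle with attaching curve $\gamma\subset\bdd H$ and cocore $\tau$. Regard $\gamma$ as the knot $\gamma\times\{\frac12\}\subset DH$, framed by $\bdd H\times\{\frac12\}$. Then $h\times I$ is a $4$-dimensional $2$-handle attached to $H\times I$ along $\gamma$, so
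\begin{equation}\label{eq:double}
(DH)_\gamma=DM,\qquad \gamma^*=D\tau .
\end{equation}

When $\bdd M$ is a torus, $\tau$ is a \emph{tunnel} if $M-\eta(\tau)$ is a handlebody, necessarily of genus two. A tunnel is determined up to isotopy by the isotopy class of this handlebody, because the complementary compression body contains only one non-separating disk up to isotopy. The argument for the next lemma is that of \cite[Proposition 3.1]{DPY}.

\begin{lemma}\label{lem:tunnels}
Let $\tau,\tau'$ be disjoint tunnels of $M$ such that $M-\eta(\tau\cup\tau')$ is a handlebody. If $L$ and $L'$ are the links of triples $(DM;\mu,D\tau)$ and $(DM;\mu,D\tau')$, then $L\sqcup U\sim L'\sqcup U$.
\end{lemma}

\begin{proof}
By \eqref{eq:double}, surgery on $L$ gives the double of a genus two handlebody, which is $\#_2(S^1\times S^2)$. Further surgery on $D\tau'$ gives $\#_3(S^1\times S^2)$. A framed knot in the first of these manifolds whose surgery gives the second is a $0$-framed unknot in a ball; this is a consequence of Gabai's work, recorded in \cite[Theorem 5.1]{MSZ}. Hence slides of $D\tau'$ over $L$ change $\mu^*\cup D\tau\cup D\tau'$ into $L\sqcup U$. Symmetrically, the same link can be slid to $L'\sqcup U$.
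\end{proof}

\section{Recognizing the slope}\label{sect:slope}

Let $M$ be Seifert fibered over a disk with two cone points, of relatively prime orders $p,q\ge2$. Then $H_1(M)\cong\Z$, a regular fiber is $pq$ times a generator, and $H_1(\bdd M)\to H_1(M)$ is onto. It follows that the folding map $DM\to M$ is an isomorphism on $H_1$.

The double $DM$ is Seifert fibered over a sphere with four cone points, the \emph{pillowcase}. Essential simple closed curves in the complement of the cone points are indexed by $\Q\cup\infty$ in the usual way. We take $\lambda_\infty$ to be the image of $\bdd M$, and $\lambda_0$ to be the double of an arc separating the two cone points of the disk. This fixes the indexing up to sign. The curves $\lambda_{c/d}$ and $\lambda_{c'/d'}$ have geometric intersection number $2|cd'-c'd|$. If $c$ is even then $\lambda_{c/d}$ separates the two points of order $p$ from the two of order $q$. If $c$ is odd then each side contains one point of each order.

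A \emph{section over $\lambda$} is a knot that projects homeomorphically to $\lambda$. It lies on the vertical torus over $\lambda$, and we frame it by that torus. Any surface that contains the knot and is transverse to the fibers gives the same framing. Two sections over $\lambda$ differ in the torus by a multiple of the fiber. Since $pq>2$, we conclude:
\begin{quote}
Up to framed isotopy, at most one section over $\lambda$ is null-homologous in $DM$, and at most one generates $H_1(DM)$.
\end{quote}

The \emph{middle tunnel} $\tau_0$ of $M$ is an arc that projects homeomorphically to an arc separating the two cone points. It cuts a vertical annulus into a disk, and that annulus splits $M$ into two solid tori, so $\tau_0$ is indeed a tunnel. Its double $D\tau_0$ is the null-homologous section over $\lambda_0$.

Now let $E$ be the exterior of $T_{p,q}$. Then $DE$ is the result of $0$-framed surgery on $Q_{p,q}$, and the dual knot $\mu_\infty$ is the section over $\lambda_\infty$ that generates $H_1$. The capped-off fiber surface $\widehat F$ of $Q_{p,q}$ is transverse to the Seifert fibers. For $c$ even, each component of the preimage of $\lambda_{c/d}$ in $\widehat F$ projects homeomorphically, and $V_{c/d}$ is by definition any one of these components \cite[Section 4]{MZ1}. So $V_{c/d}$ is the null-homologous section over $\lambda_{c/d}$, and $L(p,q;c/d)$ is the link of $(DE;\mu_\infty,V_{c/d})$.

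Three diffeomorphisms of $DE$ preserve both $\mu_\infty$ and the fibration; compare \cite[Section 4]{MZ2}.
\begin{itemize}
\item The twist along $\bdd E$ in the direction of $\mu_\infty$ changes slopes by $2$.
\item The double of the strong inversion of $E$ preserves orientation and changes the sign of slopes.
\item The reflection in $\bdd E$ reverses orientation and changes the sign of slopes.
\end{itemize}
Thus, up to slides of the second component over the first, $L(p,q;c/d)$ depends only on $d$ and on $\pm c \bmod 2d$, and it agrees with its mirror image. For this reason we need not keep track of orientations.

\begin{lemma}\label{lem:recognize}
Let $M$ be as above and let $d>0$ be odd. Suppose that $\mu\subset DM$ is a section over $\lambda_{d/u}$ that generates $H_1(DM)$. Then surgery on $\mu$ yields $S^3$, and $\mu^*=Q_{p,q}$. The link of $(DM;\mu,D\tau_0)$ is $L(p,q;c/d)$, where $c$ is any even integer with $cu\equiv\pm1 \pmod d$.
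\end{lemma}

\begin{proof}
The vertical torus containing $\mu$ splits $DM$ into pieces $E_1$ and $E_2$. Since $d$ is odd, each piece fibers over a disk with cone points of orders $p$ and $q$. Surgery with the torus framing produces the connected sum of the Dehn fillings $E_1(\mu)$ and $E_2(\mu)$, and $\mu^*$ is the connected sum of the cores of the two filling solid tori.

Because $\mu$ is a section, each $E_i(\mu)$ is Seifert fibered over the sphere with just two exceptional fibers, so it has Heegaard genus at most one. Because $\mu$ generates $H_1(DM)\cong\Z$, the surgered manifold is a homology sphere. Therefore each $E_i(\mu)$ is $S^3$, and each $E_i$ is the exterior of a $(p,\pm q)$ torus knot with meridian $\mu$. Now $DM$ is the $0$-framed surgery on $\mu^*$, so $\bdd E_1$ is glued to $\bdd E_2$ meridian to meridian and longitude to reversed longitude. The fibers have slopes $\pm pq$, and they match under this gluing only if the signs are opposite. Hence $\mu^*=Q_{p,q}$, and there is a fiber-preserving diffeomorphism $DM\to DE$ taking $\mu$ to $\mu_\infty$.

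On pillowcases this map takes $\lambda_{d/u}$ to $\lambda_\infty$. The curves $\lambda_0$ and $\lambda_\infty$ meet $\lambda_{d/u}$ in $2d$ and $2|u|$ points, so they go to curves $\lambda_{c'/d}$ and $\lambda_{v/u}$ for some integers $c',v$. Here $c'$ is even, because $\lambda_0$ separates the cone points of order $p$ from those of order $q$. So the null-homologous section $D\tau_0$ goes to $V_{c'/d}$. Since $\lambda_0$ and $\lambda_\infty$ meet twice, $c'u-vd=\pm1$. Therefore $c'\equiv\pm c \pmod d$. As $c$ and $c'$ are even and $d$ is odd, this congruence also holds modulo $2d$.
\end{proof}

\section{Two curves on a thickened pair of pants}\label{sect:pants}

Let $P$ be the annulus $[-1,1]\times\R/\Z$, with coordinates $(x,y)$, from which a very small round open disk about $(0,0)$ has been removed. We name the following features of $P$.
\begin{itemize}
\item The boundary circles are $a=\{x=1\}$, $b=\{x=-1\}$, and the small circle $e$.
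\item The involution $\sigma(x,y)=(-x,-y)$ exchanges $a$ and $b$, rotates $e$ by $\pi$, and fixes only the point $(0,\frac12)$.
\item The arc $\delta=P\cap\{x=0\}$ has both ends on $e$ and separates $a$ from $b$.
\item The set $P\cap\{y=0\}$ consists of two arcs $\beta_a,\beta_b$, which run from $e$ to $a$ and to $b$.
\item For $y$ not close to $0$, the arc $\alpha_y=[-1,1]\times\{y\}$ runs from $b$ to $a$.
\end{itemize}
Let $H=P\times I$, with last coordinate $t$. This is a genus two handlebody, with meridian disks $\beta_a\times I$ and $\beta_b\times I$. Its boundary contains a four-holed sphere and a twice-holed torus:
\[ \Sigma=(P\times\bdd I)\cup(e\times I),\qquad \Theta=(P\times\bdd I)\cup\big((a\cup b)\times I\big). \]

For $k\ge0$ let $\gamma_k\subset\Sigma$ consist of $\delta\times\bdd I$ and two disjoint arcs in $e\times I$, each of which turns through the angle $(2k+1)\pi$ as $t$ goes from $0$ to $1$. Thus $\gamma_k$ is obtained from $\bdd(\delta\times I)$ by $2k+1$ half-twists about $e\times\{\frac12\}$.

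Filling the holes of $\Theta$ gives the torus $\bdd([-1,1]\times I)\times\R/\Z$. On the first factor choose a coordinate $s\in\R/\Z$ so that $x\mapsto-x$ becomes $s\mapsto-s$, with $s=0$ at $(x,t)=(0,0)$ and with $0<s<\frac12$ where $x>0$. Then the torus is $\R^2/\Z^2$ with coordinates $(s,y)$, the involution $\sigma$ acts as $-1$, and the holes are centered at $(0,0)$ and $(\frac12,0)$. Let $u,d$ be relatively prime, with $d$ positive and odd. We write $\omega_{u,d}$ for any curve isotopic in $\Theta$ to a straight circle of direction $(u,d)$ that misses the four fixed points of $-1$.

Now put $X=\bdd(P\times I\times I)\cong\#_2(S^1\times S^2)$, which is the double of $H$ in two ways. Place the two curves in $X$ as
\[ \gamma_k=\{(z,t,\tfrac12):(z,t)\in\gamma_k\},\qquad \omega_{u,d}=\{(z,\tfrac12,t):(z,t)\in\omega_{u,d}\}, \]
and frame each by the copy of $\bdd H$ that contains it. A common point would lie in $\bdd P\times\{(\frac12,\frac12)\}$. There the first curve meets only $e$ and the second meets only $a\cup b$, so they are disjoint.

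By \eqref{eq:double}, surgery on $\gamma_k$ gives the double of $H$ with a $2$-handle added along $\gamma_k$. In that double, $\omega_{u,d}$ lies on the copy of $\Theta$ formed by doubling $P\times\{\frac12\}$ along $a\cup b$. Likewise surgery on $\omega_{u,d}$ gives the double of $H$ with a $2$-handle added along $\omega_{u,d}$, and there $\gamma_k$ lies on the copy of $\Sigma$ formed by doubling $P\times\{\frac12\}$ along $e$.

To understand the first surgery, form the mapping torus
\[ C=P\times[0,2]\,/\,(z,2)\sim(\sigma z,0). \]
It contains $H=P\times[0,1]$, and it is Seifert fibered by the circles made from the intervals $\{z\}\times[0,2]$. On the boundary torus coming from $e$, let $\nu_k$ be the closed curve that follows one of the two spiraling arcs of $\gamma_k$ for $0\le t\le1$ and is vertical for $1\le t\le 2$. It meets $e$ once and a fiber $2k+1$ times. Let $M_k=C\cup Z_e$, where $Z_e$ is a solid torus with meridian $\nu_k$. For $k\ge1$, the manifold $M_k$ is Seifert fibered over a disk with cone points of orders $2$ and $2k+1$. For $k=0$ it is a solid torus.

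\begin{lemma}\label{lem:M}
For $k\ge1$, the manifold $M_k$ is obtained from $H$ by attaching a $2$-handle along $\gamma_k$, and the cocore is the middle tunnel. The identification is the identity on $H$ outside a small neighborhood of $\Sigma$.
\end{lemma}

\begin{proof}
The disjoint curves $\nu_k$ and $\sigma(\nu_k)$ bound meridian disks of $Z_e$. The union of these two disks with $\delta\times[1,2]$ is a disk $\Delta$ whose boundary is $\gamma_k$. It cuts $(P\times[1,2])\cup Z_e$ into two pieces. Each piece is an annular half of $P$ times $[1,2]$, with a ball from $Z_e$ attached along a disk. So each piece is a solid torus that meets $\bdd M_k$ in a longitudinal annulus, either $a\times[1,2]$ or $b\times[1,2]$. The pieces are therefore collars, and absorbing them identifies $M_k$ with the union of $H$ and a thickening of $\Delta$.

The arc $\alpha_{1/4}\times\{\frac32\}$ crosses $\Delta$ once and runs straight through the two collars, so it is the cocore. Since $\alpha_{1/4}$ is disjoint from its image under $\sigma$, it projects homeomorphically to $P/\sigma$. There it separates the cone point of order $2$ from the image of $e$.
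\end{proof}

\begin{prop}\label{prop:model}
Let $k\ge1$, and let $c$ be even with $cu\equiv\pm1\pmod d$. The curve $\omega=\omega_{u,d}\subset DM_k$ is the section over $\lambda_{\pm d/u}$ that generates $H_1$. Surgery on $\gamma_k\cup\omega\subset X$ yields $S^3$, and the dual link $\omega^*\cup\gamma_k^*$ is $L(2k+1,2;c/d)$, with $\omega^*=Q_{2k+1,2}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:M} and \eqref{eq:double}, $X_{\gamma_k}=DM_k$ and $\gamma_k^*=D\tau_0$. The surface $\Theta\subset DM_k$ is transverse to the fibers, and its projection to the pillowcase is the quotient by $\sigma$. The circle $a$ has direction $(0,1)$ and projects to $\lambda_\infty$. The circle $D\alpha_{1/4}$ has direction $(1,0)$ and projects to $\lambda_0$. We may take $\omega$ to be straight. It misses the fixed points of $-1$, so it is disjoint from its image under $-1$. Hence it is a section over $\lambda_{\pm d/u}$, with the correct framing.

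Orient both $a$ and $b$ by increasing $y$, so that $\sigma$ acts on $H_1(P)$ by $[a]\leftrightarrow-[b]$. Then $H_1(C)$ is freely generated by $[a]=-[b]$ and $[\nu_k]$, and so $[a]$ generates $H_1(M_k)$. The curve $\omega$ crosses the circle $y=0$ in $d$ equally spaced points, always in the same direction. As $d$ is odd, the numbers of these points on $\beta_a\times I$ and on $\beta_b\times I$ differ by exactly one. So $\omega$ folds to $\pm[a]$, and it generates $H_1(DM_k)$. Now apply Lemma \ref{lem:recognize}.
\end{proof}

\noindent{\bf Remark:} The group presentation of $L(2k+1,2;c/d)$ can now be read off for every slope. Let $a$ record an upward crossing of $\beta_a\times I$ and $b$ a downward crossing of $\beta_b\times I$. The presentation is
\[ \big\langle a,b \;\big|\; (ab)^ka=(ba)^kb,\ \ g_1g_2\cdots g_d=1\big\rangle . \]
Here, for a generic constant $\theta$, the letter $g_i$ is $a$ if $\theta+iu/d$ lies in $(0,\frac12)$ modulo $1$, and is $b^{-1}$ otherwise. For $k=u=1$ and $d=2n+1$ this is the presentation that \cite{Sch} obtains for $L_n$.

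\section{The view from the other component}\label{sect:recip}

Fix $j\ge1$, $m\ge2$ and $\eps=\pm1$, and put
\[ r=mj+\eps,\qquad d=2mj+\eps . \]
Assume that $r\ge2$. Since $2m\cdot j\equiv-\eps\pmod d$, the slope $2m/d$ corresponds in Proposition \ref{prop:model} to the curve $\omega_{j,d}$. We first put this curve in a convenient position.

Let $y_i=\frac{2+\eps}{4j}+\frac ij$ for $i\in\Z/j$. Let $\omega\subset\Theta$ be the union of
\begin{itemize}
\item the arcs $\alpha_{y_i}\times\bdd I$;
\item $j$ arcs in $a\times I$, along which $y$ increases linearly by $r/j$ as $t$ goes from $0$ to $1$;
\item $j$ arcs in $b\times I$, along which $y$ increases linearly by $m$ as $t$ goes from $1$ to $0$.
\end{itemize}
In one circuit of the $s$ coordinate, $y$ increases by $r/j+m=d/j$. So $\omega$ is a single curve in the homology class $(j,d)$. Straighten it by a linear isotopy in the $y$ direction, keeping fixed its points on $s=0$. Modulo $1/j$, its points on $s=\frac12$ move from height $\frac{2+\eps}{4j}$ to height $\frac{2-\eps}{4j}$. Hence the isotopy avoids the holes, and the resulting straight circle avoids the fixed points of $-1$. Thus $\omega=\omega_{j,d}$.

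Now regard $H=P\times[0,1]$ as half of $P\times S^1$, where $S^1=[0,2]/0\sim2$. Close up the arcs of $\omega$ in $(a\cup b)\times[0,1]$ by vertical arcs at the heights $y_i$. On $a\times S^1$ this produces a single curve, of class $r[a]+j[S^1]$. On $b\times S^1$ it produces $j$ parallel curves, each meeting $b$ once and an $S^1$ fiber $m$ times. Attach solid tori $Z_a$ and $Z_b$ with these curves as meridians, and call the result $N$. It is Seifert fibered over a disk with cone points of orders $r$ and $m$, and $\bdd N=e\times S^1$.

To describe $N$ in terms of $H$ we need a second kind of tunnel. Let $f$ be an exceptional fiber of a manifold $M$ as in Section \ref{sect:slope}. Join $\eta(f)$ to $\bdd M$ by an arc $\beta$ that projects homeomorphically to an arc missing the other cone point. The projected arc is unique up to isotopy, and hence so is $\beta$. The manifold $M$ is obtained from $M-\eta(f\cup\beta)$ by attaching a $2$-handle along a meridian of $f$. Call the cocore of this handle the \emph{eyeglass at $f$}.

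\begin{lemma}\label{lem:N}
The manifold $N$ is obtained from $H$ by attaching a $2$-handle along $\omega$. The identification is the identity on $H$ outside a small neighborhood of $\Theta$. The cocore $\tau$ is the eyeglass at the fiber of order $r$. If $j=1$ it is also the middle tunnel.
\end{lemma}

\begin{proof}
Let $\Delta$ be the union of the $j$ rectangles $\alpha_{y_i}\times[1,2]$, one meridian disk of $Z_a$, and $j$ meridian disks of $Z_b$. Each rectangle joins the disk in $Z_a$ to a different disk in $Z_b$. So $\Delta$ is a disk, and its boundary is $\omega$.

Cut $(P\times[1,2])\cup Z_a\cup Z_b$ along $\Delta$. The first summand falls into $j$ pieces: $j-1$ balls, and a solid torus in which $e\times[1,2]$ is longitudinal. The solid torus $Z_a$ becomes one ball, which meets each of these $j$ pieces in one disk. The solid torus $Z_b$ becomes $j$ balls, one attached to each piece along a disk. The pattern of gluings is a tree, so the union is a solid torus that meets $\bdd N$ in the longitudinal annulus $e\times[1,2]$. It is therefore a collar, which proves the first two statements. If $j=1$, the middle tunnel $\delta\times\{\frac32\}$ crosses $\Delta$ once and runs straight through the collar, so it is the cocore.

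For any $j$, remove $Z_a$ and a neighborhood of $\beta_a\times\{\frac32\}$ from $N$. What remains outside $H$ is
\[ \big(P\times[1,2]-\eta(\beta_a\times\{\tfrac32\})\big)\cup Z_b . \]
Since $P-\eta(\beta_a)$ is a collar of $b$, the first summand is a product neighborhood of the surface $(P\times\{1,2\})\cup(b\times[1,2])$. Since $b$ is a longitude of $Z_b$, the second summand is a product between $b\times[1,2]$ and $b\times[0,1]$. So the complement of the eyeglass is $H$ with a collar added along part of its boundary. The eyeglass and $\tau$ thus have isotopic complementary handlebodies, and so they are isotopic.
\end{proof}

\begin{thm}\label{thm:recip}
Let $k,j\ge1$, $m\ge2$ and $\eps=\pm1$, with $mj+\eps\ge2$. In the link $L(2k+1,2;\frac{2m}{2mj+\eps})$, the second component can be slid over the first until it becomes $Q_{mj+\eps,\,m}$. Moreover
\[ L\Big(2k+1,2;\frac{2m}{2mj+\eps}\Big)\sqcup U\ \sim\ L\Big(mj+\eps,m;\frac{2k}{2k+1}\Big)\sqcup U . \]
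If $j=1$, the equivalence holds without $U$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:model} the link on the left is $\omega^*\cup\gamma_k^*$, up to slides of the second component over the first. By \eqref{eq:exchange}, \eqref{eq:double} and Lemma \ref{lem:N}, this is the link of the triple
\begin{equation}\label{eq:other}
(X_\omega;\gamma_k,\omega^*)=(DN;\gamma_k,D\tau).
\end{equation}
The surface $\Sigma\subset DN$ is transverse to the fibers, and it projects homeomorphically onto the complement of four disks about the cone points. The circle $e$ projects to $\lambda_\infty$ and $D\delta$ projects to $\lambda_0$. Each half-twist about $\lambda_\infty$ changes slope by one, so $\gamma_k$ is a section over $\lambda_{\pm(2k+1)}$. It generates $H_1(DN)$, because surgery on it yields $S^3$.

Lemma \ref{lem:recognize} now shows that $\gamma_k^*=Q_{r,m}$. Since $2k\equiv-1\pmod{2k+1}$, it also shows that the link of $(DN;\gamma_k,D\tau_0)$ is $L(r,m;\frac{2k}{2k+1})$.

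If $j=1$ then $\tau=\tau_0$ and we are done. In general, represent $\tau_0$ by $\delta\times\{\frac14\}$. This arc is parallel into the boundary of the handlebody $H=N-\eta(\tau)$. So $N-\eta(\tau\cup\tau_0)$ is a handlebody, and Lemma \ref{lem:tunnels} finishes the proof.
\end{proof}

Taking $k=1$ and $m=2,3$ gives both parts of \cite[Conjecture 1.3]{DPY}.

\section{The slopes $4/d$}\label{sect:four}

The unknot in Theorem \ref{thm:recip} was needed only to trade one tunnel for another. To avoid it we keep the eyeglass. When $m=2$, the manifold $N$ is one of the manifolds $M_l$, so we can return to the model of Section \ref{sect:pants}. For $l\ge1$ let $\tau_e\subset M_l$ be the eyeglass at the core of $Z_e$.

\begin{prop}\label{prop:pair}
Let $k,l\ge1$, and let $d$ be $4l+1$ or $4l+3$. Then $L(2k+1,2;4/d)$ is slide-equivalent to the link of $(DM_l;\omega_{1,2k+1},D\tau_e)$. In particular
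\[ L\big(2k+1,2;\tfrac4{4l+1}\big)\sim L\big(2k+1,2;\tfrac4{4l+3}\big). \]
\end{prop}

\begin{proof}
Take $m=2$, and take $(j,\eps)$ to be $(l,1)$ or $(l+1,-1)$ according to the value of $d$. In both cases $r=2l+1$. By \eqref{eq:other}, our link is the link of $(DN;\gamma_k,D\tau)$.

Both $N$ and $M_l$ fiber over a disk with cone points of orders $2$ and $r$. In $N$, the curve of class $2[a]+[S^1]$ meets the meridian of $Z_a$ in $|r-2j|=1$ point, and it meets a fiber twice. In $M_l$, the curve $e$ meets the meridian of $Z_e$ once and a fiber twice. So in both manifolds the regular fibers near the fiber of order $r$ are $(r,\pm2)$ curves. There is only one type of fiber of order $2$. A Seifert fibration over a disk is determined by the oriented types of its exceptional fibers \cite[Proposition 2.1]{Ha}. Hence there is a fiber-preserving diffeomorphism $N\to M_l$, which may reverse orientation. By Lemma \ref{lem:N} and the uniqueness of eyeglasses, it takes $\tau$ to $\tau_e$ up to isotopy.

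The double of this map preserves $\lambda_0$ and $\lambda_\infty$. So it takes $\gamma_k$ to a section over $\lambda_{\pm(2k+1)}$ that generates $H_1(DM_l)$. The reflection of $DM_l$ in $\bdd M_l$ changes the sign of the slope and preserves $D\tau_e$. After composing with it if necessary, the image of $\gamma_k$ lies over the same curve as $\omega_{1,2k+1}$. By Proposition \ref{prop:model} and the uniqueness of generating sections, the two are framed isotopic. So the two triples are equivalent.
\end{proof}

When $k=1$, the link in this proposition turns out not to depend on $l$.

\begin{thm}\label{thm:four}
For every odd $d$, handle-slides change $L(3,2;4/d)$ into the two-component unlink.
\end{thm}

\begin{proof}
We may assume $d>0$. If $d$ is $1$ or $3$, use Proposition \ref{prop:model} with $u=1$. The curve $\omega_{1,d}$ crosses one of the two meridian disks of $H$ exactly once, so adding a $2$-handle to $H$ along it gives a solid torus. Surgery on $\omega_{1,d}\subset X$ therefore gives $S^1\times S^2$. This manifold is also obtained by surgery on $\gamma_1^*\subset S^3$, and Theorem \ref{thm:R} applies.

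For $d\ge5$, Proposition \ref{prop:pair} reduces us to the link of $(DM_l;\omega,D\tau_e)$, where $l\geq 1$ and $\omega=\omega_{1,3}$. The straight circle $\omega$ crosses one of the disks $\beta_a\times I$, $\beta_b\times I$ once and the other twice. Replacing it by its image under $\sigma$ if necessary, we may assume that it crosses $\beta_a\times I$ once.
\medskip

\noindent\emph{Step 1: A surgered manifold that is independent of $l$.}
Let $A=P-\eta(\beta_a)$, an annulus, and put
\[ G=(P\times[0,1])\cup(A\times[1,2])\subset C . \]
This is the complement in $C$ of a neighborhood of $\beta_a\times\{\frac32\}$. For every $l\ge0$ the curve $\nu_l$ lies on $\bdd G$, and adding a $2$-handle along it gives $M_l$. The identification can be taken to fix $P\times\{\frac12\}$ away from $e$. For $l\ge1$ the cocore is $\tau_e$.

The knots $\nu_l$ and $\omega$ are disjoint in $DG$, since $\omega$ avoids $e$. Put $Y=(DG)_\omega$. By \eqref{eq:exchange} and \eqref{eq:double}, the link we are studying is the link of the triple
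\[ (Y;\nu_l,\omega^*). \]
Neither $Y$ nor $\omega^*$ depends on $l$.

We describe $Y$ explicitly. Let $J$ be the result of attaching a $2$-handle $h$ to $P\times I$ along $\omega$, and let $J_0=A\times I\subset J$. Then $J$ is obtained from the solid torus $J_0$ by adding a $1$-handle with cocore $\beta_a\times I$, followed by $h$. These two handles cancel. So $J$ is a solid torus, and the closure $B$ of $J-J_0$ is a ball that meets $J_0$ in a disk.

Reorder the factors of $G\times I$ so that the coordinate in $[0,2]$ comes last, and attach the $4$-dimensional $2$-handle along $\omega$ in the form $h\times[0,1]$. This shows that $Y$ is the boundary of
\[ (J\times[0,1])\cup(J_0\times[1,2]), \]
where $J_0\times\{2\}$ is glued into $J\times\{0\}$ by $\sigma$. The knot $\omega^*$ is the belt circle of $h\times[0,1]$, so it is disjoint from $J_0\times[1,2]$.
\medskip

\noindent\emph{Step 2: A twist that changes $l$.}
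The annulus $e\times I$ misses $\omega$, so it lies on the torus $\bdd J$. With the orientations used in Proposition \ref{prop:model}, the handle $h$ imposes the relation $[a]+2[b]=0$. So $[e]=\pm([a]-[b])$ is three times a generator of $H_1(J)$, and the annulus is essential in $\bdd J$. Choose a loop $\rho_t$, $0\le t\le 1$, of rotations of $\bdd J$ that begins and ends at the identity and turns this annulus once around in the direction of $e$. Define $\Phi\colon Y\to Y$ by $\Phi(z,t)=(\rho_t(z),t)$ on $\bdd J\times[0,1]$, and by the identity elsewhere.

The part of $\nu_l$ with $0\le t\le1$ is an arc in the annulus $(e\times\{\frac12\})\times[0,1]$ that turns through $(2l+1)\pi$. This annulus determines the framing along the arc, and it is preserved by $\Phi$. The rest of $\nu_l$ is fixed by $\Phi$. So, with the direction of rotation suitably chosen, $\Phi(\nu_l)=\nu_{l+1}$ as framed knots.
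\medskip

\noindent\emph{Step 3: The twist preserves $\omega^*$.}
The map $\Phi$ is a twist along the torus $T=\bdd J\times\{\frac12\}$. Within $Y$, move $T$ to $\bdd J\times\{1\}$, then across the ball $B\times\{1\}$ to $\bdd J_0\times\{1\}$, and then to $T'=\bdd J_0\times\{\frac32\}$. Conjugating by this isotopy shows that $\Phi$ is isotopic to a diffeomorphism supported in a small neighborhood of $T'$. Since $T'$ is disjoint from $\omega^*$, the knot $\Phi(\omega^*)$ is framed isotopic to $\omega^*$.
\medskip

Steps 2 and 3 show that $(Y;\nu_l,\omega^*)$ is equivalent to $(Y;\nu_0,\omega^*)$ for every $l$. So our link is slide-equivalent to $\nu_0^*\cup\omega^*$. In this last link, surgery on the component $\omega^*$ gives $(DG)_{\nu_0}=DM_0$. As $M_0$ is a solid torus, this is $S^1\times S^2$. By Theorem \ref{thm:R} the component $\omega^*$ is unknotted, and the link can be slid to the unlink.
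\end{proof}

\section{Where else $L_n$ appears}\label{sect:GST}

Combining these results with Scharlemann's theorem gives five more positions for $L_n$.

\begin{cor}\label{cor:GST}
For every $n\ge2$,
\[ L_n\ \sim\ L\big(n+1,n;\tfrac23\big)\ \sim\ L\big(2n+1,2;\tfrac45\big)\ \sim\ L\big(2n+1,2;\tfrac47\big) \]
and
\[ L_n\sqcup U\ \sim\ L\big(5,2;\tfrac4{4n+1}\big)\sqcup U\ \sim\ L\big(5,2;\tfrac4{4n+3}\big)\sqcup U . \]
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:recip} three times, with $\eps=1$.
\begin{itemize}
\item For $(k,m,j)=(1,n,1)$ it gives $L(3,2;\frac{2n}{2n+1})\sim L(n+1,n;\frac23)$.
\item For $(k,m,j)=(n,2,1)$ it gives $L(2n+1,2;\frac45)\sim L(3,2;\frac{2n}{2n+1})$.
\item For $(k,m,j)=(2,2,n)$ it gives $L(5,2;\frac4{4n+1})\sqcup U\sim L(2n+1,2;\frac45)\sqcup U$.
\end{itemize}
Now use \eqref{eq:Sch}. The two remaining equivalences come from Proposition \ref{prop:pair}.
\end{proof}

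Since $L_2\sim L(3,2;\frac45)$ is trivial, the case $n=2$ shows that $L(5,2;\frac45)$ and $L(5,2;\frac47)$ can be slid to the unlink. It also shows that $L(5,2;\frac49)$ and $L(5,2;\frac4{11})$ are stably trivial.

Finally, the corollary indicates how far Theorem \ref{thm:four} can be expected to extend. For each even $c\ge6$, the family $L(3,2;c/d)$ contains $L_{c/2}$. For each odd $p\ge7$, the family $L(p,2;4/d)$ contains $L_{(p-1)/2}$. The family $L(5,2;4/d)$ contains, up to stable equivalence, every $L_n$ with $n\geq 2$. So trivializing any one of these families, even stably, would stably trivialize the presentation $\langle a,b\mid aba=bab,\ a^{n+1}=b^n\rangle$ for some $n\ge3$.

\begin{thebibliography}{MSZ}

\bibitem[AK]{AK} S.~Akbulut and R.~Kirby, \emph{A potential smooth counterexample in dimension 4 to the Poincar\'e conjecture, the Schoenflies conjecture, and the Andrews-Curtis conjecture}, Topology \textbf{24} (1985), 375--390.

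\bibitem[Di]{Di} W.~Diao, \emph{On a family of stably handle-slide trivial $R$-links}, arXiv:2610.35120.

\bibitem[DPY]{DPY} W.~Diao, H.~Pan and C.~Yan, \emph{Some experimental results on stable equivalence of GST links for the Generalized Property R Conjecture}, arXiv:2604.17737.

\bibitem[Ga]{Ga} D.~Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem[Go]{Go} R.~Gompf, \emph{Killing the Akbulut-Kirby 4-sphere, with relevance to the Andrews-Curtis and Schoenflies problems}, Topology \textbf{30} (1991), 97--115.

\bibitem[GST]{GST} R.~Gompf, M.~Scharlemann and A.~Thompson, \emph{Fibered knots and potential counterexamples to the Property 2R and Slice-Ribbon Conjectures}, Geom. Topol. \textbf{14} (2010), 2305--2347.

\bibitem[Ha]{Ha} A.~Hatcher, \emph{Notes on basic 3-manifold topology}, lecture notes.

\bibitem[MSZ]{MSZ} J.~Meier, T.~Schirmer and A.~Zupan, \emph{Classification of trisections and the Generalized Property R Conjecture}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4983--4997.

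\bibitem[MZ1]{MZ1} J.~Meier and A.~Zupan, \emph{Generalized square knots and homotopy 4-spheres}, J. Differential Geom. \textbf{122} (2022), 69--129.

\bibitem[MZ2]{MZ2} J.~Meier and A.~Zupan, \emph{Knots bounding nonisotopic ribbon disks}, J. Topol. \textbf{18} (2025), Paper No. e70047.

\bibitem[RZ]{RZ} E.~Romary and A.~Zupan, \emph{A family of Andrews-Curtis trivializations via 4-manifold trisections}, arXiv:2304.03196.

\bibitem[Sch]{Sch} M.~Scharlemann, \emph{Proposed Property 2R counterexamples classified}, arXiv:1208.1299; published as \emph{Proposed Property 2R counterexamples examined}, Illinois J. Math. \textbf{60} (2016), 207--250.

\end{thebibliography}

\end{document}
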